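\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\IRR}{\operatorname{Irr}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\dl}{\operatorname{dl}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\op}{\mathbf{O}}
\newcommand{\zn}{\mathbf{Z}}
\newcommand{\nr}{\mathbf{N}}
\newcommand{\cn}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}

\begin{document}

\title[Derived length of defect groups]{On the Derived Length of Defect Groups and the Character Degrees in a Block}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a $p$-block of a finite group with defect group $D$. If the irreducible characters in $B$ have $n$ different degrees, we prove that the derived length of $D$ is at most $Cn^2$, where $C$ is an absolute constant. This answers the qualitative form of a question of Navarro for all blocks and all primes. The main step is a similar bound for the characters lying over a normal subgroup. The example which shows that the hypothesis of this step is needed also disproves a conjecture of Humphreys.
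\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a Brauer $p$-block of a finite group $G$ with defect group $D$, and let $\cd(B)$ be the set of degrees of the irreducible characters in $B$. When $G$ is a $p$-group, Taketa's theorem gives $\dl(D)\le|\cd(B)|$, where $\dl$ denotes the derived length. G. Navarro has asked whether this inequality holds for every block (see \cite{GMS}).

It holds if $|\cd(B)|=1$, by a theorem of Okuyama and Tsushima \cite{OT}. It is also known for principal blocks with two degrees \cite{Mar}, and for some families of blocks, such as those of the symmetric and alternating groups \cite{GMS}. Brauer's Height Zero Conjecture, now a theorem (\cite{KM13,MNST,Ruh25}), suggests comparing $\dl(D)$ with the heights in $B$ as well; see \cite{MN} and \cite[\S4.2]{Mor}. For arbitrary blocks, however, it has remained open whether $\dl(D)$ is bounded by any function of $|\cd(B)|$. We show that it is.

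\begin{theo}\label{A}
There is an absolute constant $C$ such that, for every prime $p$ and every $p$-block $B$ of a finite group with defect group $D$,
\[\dl(D)\le C\,|\cd(B)|^2.\]
\end{theo}

We do not obtain Navarro's inequality itself, nor a bound in terms of the number of heights. Theorem~\ref{A} is deduced from the following relative of the generalized Gluck--Wolf theorem \cite{NT}. If $N\lhd G$ and $\theta\in\IRR(N)$, we write $\cd(G|\theta)$ for the set of degrees of the characters in $\IRR(G|\theta)$.

\begin{theo}\label{B}
There is an absolute constant $C_1$ with the following property. Let $N\lhd G$, let $\theta\in\IRR(N)$, and let $P/N$ be a Sylow $p$-subgroup of $G/N$. If $p$ does not divide $\chi(1)/\theta(1)$ for some $\chi\in\IRR(G|\theta)$, then $\dl(P/N)\le C_1|\cd(G|\theta)|^2$.
\end{theo}

The hypothesis on $\theta$ cannot be removed.

\begin{theo}\label{C}
For every finite group $H$ there exist a finite group $G$, a subgroup $Z\le\zn(G)$ and $\lambda\in\IRR(Z)$ such that $H$ is a quotient of $G/Z$ and $\cd(G|\lambda)=\{|H|\}$.
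\end{theo}

A conjecture attributed to J. F. Humphreys, which would extend the Howlett--Isaacs theorem \cite{HI}, predicts that $G/Z$ is solvable whenever $\lambda$ is $G$-invariant and $|\cd(G|\lambda)|=1$ (see \cite[Conjecture 11.1]{N10}). Theorem~\ref{C} disproves it. We have not seen the example in print, although it is simple enough that it may be known.

Some of our tools come from the recent proof, by Arranz, G\'omez-Serrano, Navarro and Schaeffer Fry \cite{AGNS}, of one inequality of the Eaton--Moret\'o conjecture for principal blocks. They lift a character of a Sylow subgroup $P$ to the block without increasing the $p$-part of its degree, and they play this against the fact that a subgroup of small index in $P$ contains $P'$. They then treat each minimal normal subgroup through the stabilizers of suitable characters. This controls the first step of the derived series. We apply the first two ideas to any block and to the whole derived series of a normal $p$-subgroup (Theorem~\ref{thm:taketa}). We use a construction from the third (Lemma~\ref{lem:base}) as one step in showing that each layer of $G$ accounts for a new degree (Theorem~\ref{thm:key}). The proofs of Theorems~\ref{A} and~\ref{B} depend on the Classification of Finite Simple Groups.

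\section{Preliminaries}

We use the notation of \cite{CTFG} for characters and of \cite{BT} for blocks. For a prime $r$, we denote by $\nu_r$ the $r$-adic valuation. If $\chi$ lies in a $p$-block of $G$ with defect group $D$, we put $h(\chi)=\chi(1)_p/|G:D|_p$. Thus $h(\chi)$ is $p$ raised to the height of $\chi$.

Part (a) of our first lemma is \cite[Lemma 5.2]{AGNS} for an arbitrary block. Arguments of this kind go back to Brauer and Murai (see \cite{Mur}).

\begin{lem}\label{lem:updown}
Let $B$ be a $p$-block of $G$ with defect group $D$.
\begin{enumerate}[(a)]
\item Every $\tau\in\IRR(D)$ lies under some $\chi\in\IRR(B)$ with $h(\chi)\le\tau(1)$.
\item Every $\chi\in\IRR(B)$ lies over some $\tau\in\IRR(D)$ with $\tau(1)\le h(\chi)$.
\end{enumerate}
\end{lem}

\begin{proof}
The Brauer correspondent of $B$ in $\nr_G(D)$ covers the only block of $D$, so it contains a character $\xi$ over $\tau$ by \cite[Theorem 9.4]{BT}. By \cite[Corollary 11.29]{CTFG}, $\xi(1)$ divides $|\nr_G(D):D|\tau(1)$. By \cite[Corollary 6.4]{BT}, some constituent $\chi\in\IRR(B)$ of $\xi^G$ satisfies $\chi(1)_p\le\xi^G(1)_p\le|G:D|_p\tau(1)$. This proves (a).

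Let $\mathcal O$ be the valuation ring of a splitting $p$-modular system. The block idempotent of $B$ is a relative trace $\operatorname{Tr}_D^G(x)$, where $x\in\mathcal OG$ commutes with $D$. Hence $\chi(1)=|G:D|\chi(x)$. On the $\tau$-homogeneous component of a module affording $\chi$, the trace of $x$ is $\tau(1)$ times its trace on the multiplicity space, and the latter lies in $\mathcal O$. Thus $\chi(x)$ is an $\mathcal O$-linear combination of the degrees of the constituents of $\chi_D$, and (b) follows.
\end{proof}

The next proof iterates the argument of \cite[Lemma 5.1]{AGNS}, in the manner of Taketa and of \cite{IK}.

\begin{thm}\label{thm:taketa}
Let $B$ be a $p$-block of $G$, and let $R$ be a normal $p$-subgroup of $G$. Then the characters in $B$ have at least $\dl(R)$ different heights. In particular, $\dl(R)\le|\cd(B)|$.
\end{thm}

\begin{proof}
Let $D$ be a defect group of $B$, so that $R\le D$. For $0\le i<\dl(R)$, let $m_i$ be the least degree of a character $\tau\in\IRR(D)$ with $R^{(i)}\not\le\ker(\tau)$. Suppose that $\chi\in\IRR(G)$ lies over $\tau\in\IRR(D)$. Since $R^{(i)}\lhd G$, it is contained in $\ker(\chi)$ if and only if it is contained in $\ker(\tau)$. By Lemma~\ref{lem:updown},
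\[m_i=\min\{h(\chi)\mid \chi\in\IRR(B),\ R^{(i)}\not\le\ker(\chi)\}.\]
It therefore suffices to prove that $m_{i-1}<m_i$ for $i\ge1$.

Let $\tau$ realize $m_i$, and write $\tau=\mu^D$, where $\mu$ is a linear character of a subgroup $J$. Since $R^{(i)}\le D'$, we have $|D:J|=m_i>1$. Hence every irreducible constituent of $(1_J)^D$ has degree less than $m_i$. If $m_i\le m_{i-1}$, all these constituents are trivial on $R^{(i-1)}$, and so $R^{(i-1)}\le J$. Then the normal subgroup $R^{(i)}$ lies in $\ker(\mu)$ and hence in $\ker(\tau)$, a contradiction.
\end{proof}

If $Z\le\zn(G)$ and $r$ is a prime not dividing $|Z|$, then every $\lambda\in\IRR(Z)$ lies under an irreducible character of $G$ of $r'$-degree. Indeed, $(1_R\times\lambda)^G$ has $r'$-degree for a Sylow $r$-subgroup $R$. We shall use this without further comment.

We call $(G,Z,\lambda)$ a \emph{$p'$-triple} if $Z$ is a central $p'$-subgroup of $G$ and $\lambda\in\IRR(Z)$ is faithful. If $N\lhd G$, we say that $\theta\in\IRR(N)$ is \emph{admissible} if $p$ does not divide $\chi(1)/\theta(1)$ for some $\chi\in\IRR(G|\theta)$.

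\begin{lem}\label{lem:triple}
Let $N\lhd G$, and let $\theta\in\IRR(N)$ be admissible. Then $p$ does not divide $|G:G_\theta|$, and there is a $p'$-triple $(G^*,Z,\lambda)$ with $G^*/Z\cong G_\theta/N$ and $|\cd(G^*|\lambda)|=|\cd(G|\theta)|$.
\end{lem}

\begin{proof}
By the Clifford correspondence, $|G:G_\theta|$ is prime to $p$ and we may assume that $\theta$ is $G$-invariant. By \cite[Theorem 11.28]{CTFG}, we may assume that $N$ is central and $\theta$ is faithful. Let $\chi\in\IRR(G|\theta)$ have $p'$-degree. A power of $\det(\chi)$ extends the $p$-part of $\theta$. Multiplying by the inverse of this extension, we may replace $\theta$ by its $p'$-part, and we then factor out the kernel.
\end{proof}

\section{A key result}\label{sec:key}

Theorem~\ref{B} will follow by induction from the result below. Here we prove it for groups without components, and reduce the remaining case to two questions on quasisimple groups. These are answered in the next section.

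\begin{thm}\label{thm:key}
There is an absolute constant $c\ge1$ with the following property. Let $(G,Z,\lambda)$ be a $p'$-triple with $\op_{p'}(G)=Z$ and $\op_p(G)\cap\Phi(G)=1$. Suppose that a Sylow $p$-subgroup $P$ of $G$ is not normal. Then there exist $Z\le M\lhd G$ and an admissible $\psi\in\IRR(M|\lambda)$ such that
\[\cd(G|\psi)\subsetneq\cd(G|\lambda)\quad\text{and}\quad\dl(P\cap M)\le c\,|\cd(G|\lambda)|.\]
\end{thm}

Note that $\op_p(G)$ is abelian under these hypotheses, since its Frattini subgroup lies in $\Phi(G)$. The use of a character of largest degree in the next lemma is reminiscent of the Broline--Garrison theorem \cite[Theorem 12.19]{CTFG}.

\begin{lem}\label{lem:abelian}
Theorem~\ref{thm:key} holds, with $c=1$, if $G$ has no components.
\end{lem}

\begin{proof}
Let $V=\op_p(G)$. By Gasch\"utz's theorem, $V$ has a complement $H$ in $G$, and $Z\le H$ because $|G:H|$ is a power of $p$. The generalized Fitting subgroup of $G$ is $M=V\times Z$, so $\cn_H(V)=Z$. Let $\psi=1_V\times\lambda$. We may identify $\IRR(G|\psi)$ with $\IRR(H|\lambda)$, and in particular $\psi$ is admissible. Let $\chi\in\IRR(H|\lambda)$ have the largest possible degree. Assume for a contradiction that no member of $\IRR(G|\lambda)$ has larger degree.

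Let $\mu\in\IRR(V)$ and $J=H_\mu$. Then $\mu$ has an extension $\hat\mu$ to $G_\mu=VJ$ which is trivial on $J$. If $\varphi\in\IRR(J)$ lies under $\chi$, then $(\hat\mu\varphi)^G\in\IRR(G|\lambda)$ has degree
\[|H:J|\varphi(1)=\varphi^H(1)\ge\chi(1).\]
So equality holds and $\varphi^H=\chi$. It follows that $\chi\cdot(1_J)^H=(\chi_J)^H$ is a multiple of $\chi$, necessarily $|H:J|\chi$. Hence, if $\chi(g)\ne0$, then $(1_J)^H(g)=|H:J|$, and so $g$ fixes $\mu$.

As $\mu$ is arbitrary, $\chi$ vanishes outside $\cn_H(V)=Z$. Therefore $\chi(1)^2=|H:Z|$ and $\IRR(H|\lambda)=\{\chi\}$. Then $\chi$ has $p'$-degree, $H$ is a $p'$-group, and $P=V$ is normal. This is the desired contradiction.
\end{proof}

We fix some notation for an arbitrary finite group $G$ with a component $L$. Let $L_i=L^{g_i}$, for $1\le i\le t$, be the distinct conjugates of $L$, and put
\[N=L_1\cdots L_t,\qquad Y=\cn_G(N),\qquad X=\nr_G(L)/L\cn_G(L)\le\Out(L).\]
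The group $NY$ is a central product. Its irreducible characters are the products $\beta_1\cdots\beta_t\gamma$, where $\beta_i\in\IRR(L_i)$ and $\gamma\in\IRR(Y)$ are compatible on the amalgamated central subgroups. Let $K=\bigcap_i\nr_G(L_i)$ and $\kappa=|K:NY|$. Then $\kappa$ divides $|X|^t$, and $|G:K|$ divides $t!$.

\begin{lem}\label{lem:divide}
Suppose that $\chi\in\IRR(G)$ lies over $\beta_1\cdots\beta_t\gamma\in\IRR(NY)$, where all the $\beta_i$ have degree $b$. Let $r$ be a prime. Then
\[t\,\nu_r(b)\le\nu_r(\chi(1))-\nu_r(\gamma(1))<t\,(\nu_r(b)+\nu_r(|X|)+1).\]
If the stabilizer of $\beta_i$ in $\nr_G(L_i)$ is $L_i\cn_G(L_i)$ for every $i$, then
\[t\,\nu_r(b)\le\nu_r(\chi(1))-\nu_r(\gamma(1))-\nu_r(\kappa)<t\,(\nu_r(b)+1).\]
\end{lem}

\begin{proof}
By \cite[Corollary 11.29]{CTFG}, $\chi(1)/(b^t\gamma(1))$ is an integer dividing $\kappa\,t!$. In the second situation $\beta_1\cdots\beta_t\gamma$ induces irreducibly to $K\lhd G$, so this integer is a multiple of $\kappa$. Now use that $\nu_r(t!)<t$.
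\end{proof}

We say that $\delta_1,\dots,\delta_m\in\IRR(L)$ are \emph{separated} if there is a prime $r$ such that
\[\nu_r(\delta_{j+1}(1))>\nu_r(\delta_j(1))+\nu_r(|\Out(L)|)\quad\text{for }1\le j<m.\]
Lemma~\ref{lem:divide} has the following immediate consequence.

\begin{cor}\label{cor:sep}
Let $\delta_1,\dots,\delta_m\in\IRR(L)$ be separated, let $\gamma\in\IRR(Y)$, and suppose that $\chi_j\in\IRR(G)$ lies over $\delta_j^{g_1}\cdots\delta_j^{g_t}\gamma$. Then $\chi_1,\dots,\chi_m$ have different degrees.
\end{cor}

For the rest of this section we assume the hypotheses of Theorem~\ref{thm:key}, and we put $M=NZ$. As $N$ is perfect, $\zn(N)\le\Phi(N)\le\Phi(G)$. Hence $\zn(N)$ is a $p'$-group, and so it lies in $Z$. We write $\IRR(L|\lambda)$ for the set of irreducible characters of $L$ lying over $\lambda_{\zn(L)}$. Any choice of characters of $L_1,\dots,L_t,Y$ lying over $\lambda$ is compatible. The next construction follows \cite[Lemmas 5.5 and 5.6]{AGNS}.

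\begin{lem}\label{lem:base}
There are $\alpha\in\IRR(L|\lambda)$ of $p'$-degree and $G$-conjugates $\alpha_i\in\IRR(L_i)$ of $\alpha$ such that $\psi=\alpha_1\cdots\alpha_t\lambda\in\IRR(M)$ is admissible.
\end{lem}

\begin{proof}
Let $\alpha$ lie under a character of $p'$-degree in $\IRR(\nr_G(L)|\lambda)$. Then $\alpha$ has $p'$-degree and is fixed by a Sylow $p$-subgroup of $\nr_G(L)$. So, for $L_i$ in a set of representatives of the $P$-orbits on $\{L_1,\dots,L_t\}$, we can choose a conjugate $\alpha_i\in\IRR(L_i)$ of $\alpha$ fixed by $\nr_P(L_i)$. We define the other $\alpha_j$ by conjugating with elements of $P$.

Now $\psi_N$ is a $P$-invariant character of $p'$-degree of a perfect group, so it extends to $NP$ by \cite[Lemma 2.2]{AGNS}. Thus $\psi$ extends to $MP=(NP)Z$. Inducing an extension to $G$ gives a character of $p'$-degree, and one of its constituents has $p'$-degree.
\end{proof}

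\begin{lem}\label{lem:reduction}
In the notation of Lemma~\ref{lem:base}, suppose that $\cd(G|\psi)=\cd(G|\lambda)$. Then
\[|\nu_r(\beta(1))-\nu_r(\alpha(1))|\le\nu_r(|X|)\]
for every $\beta\in\IRR(L|\lambda)$ and every prime $r$. If $X$ acts semiregularly on $\IRR(L|\lambda)$, then $\beta(1)=\alpha(1)$.
\end{lem}

\begin{proof}
Suppose that $\nu_r(\beta(1))>\nu_r(\alpha(1))+\nu_r(|X|)$. Choose $\chi\in\IRR(G|\psi)$ with $\nu_r(\chi(1))$ as large as possible. It lies over $\alpha_1\cdots\alpha_t\gamma$ for some $\gamma\in\IRR(Y|\lambda)$. Let $\chi'\in\IRR(G|\lambda)$ lie over $\beta^{g_1}\cdots\beta^{g_t}\gamma$. By Lemma~\ref{lem:divide}, $\nu_r(\chi'(1))>\nu_r(\chi(1))$. Hence $\chi'(1)\notin\cd(G|\psi)$, against our assumption.

If $\nu_r(\alpha(1))>\nu_r(\beta(1))+\nu_r(|X|)$, we choose $\nu_r(\chi(1))$ as small as possible instead, and find that $\nu_r(\chi'(1))<\nu_r(\chi(1))$. In the semiregular case, the second part of Lemma~\ref{lem:divide} gives the same conclusions with $0$ in place of $\nu_r(|X|)$.
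\end{proof}

\section{Quasisimple groups}

Let $\bG$ be a simple, simply connected algebraic group in characteristic $r$, with a Frobenius endomorphism $F$ defining it over $\mathbb F_q$, where $q=r^f$. Let $\bG^*$ be a dual group. We need the following consequence of Lusztig's Jordan decomposition (see \cite[\S2.6]{GM}). If $s\in\bG^{*F}$ is semisimple and $\rho$ is a unipotent character of $\cn^\circ_{\bG^*}(s)^F$, then the series $\mathcal E(\bG^F,s)$ contains a character whose degree has the same $r$-part as $\rho(1)$.

\begin{lem}\label{lem:levi}
Let $\bL$ be an $F$-stable Levi subgroup of $\bG$ with $[\bL,\bL]\cap\zn(\bG)=1$, and let $\lambda\in\IRR(\zn(\bG^F))$. Then there is $s\in\zn(\bL^*)^F$ such that $\mathcal E(\bG^F,s)\subseteq\IRR(\bG^F|\lambda)$. In particular, $|\bL^F|_r$ divides the degree of some character over $\lambda$.
\end{lem}

\begin{proof}
The character $\lambda$ extends to a linear character of $\bL^F/[\bL,\bL]^F$, which corresponds by duality to some $s\in\zn(\bL^*)^F$ (see \cite[Proposition 2.5.20]{GM}). The constituents of its Lusztig induction lie in $\mathcal E(\bG^F,s)$ and over $\lambda$, and all members of a rational series have the same central character. For the last assertion, take $\rho$ to be the Steinberg character.
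\end{proof}

\begin{thm}\label{thm:range}
Let $L$ be a quasisimple group, let $\lambda\in\IRR(\zn(L))$ be faithful, and let $X\le\Out(L)$ fix $\lambda$. Then one of the following holds.
\begin{enumerate}[(a)]
\item There are a prime $r$ and $\beta,\beta'\in\IRR(L|\lambda)$ such that
\[\nu_r(\beta(1))-\nu_r(\beta'(1))>2\,\nu_r(|X|).\]
\item $L\cong6.A_6$, $\cd(L|\lambda)=\{6,12\}$, and $X$ acts semiregularly on $\IRR(L|\lambda)$.
\end{enumerate}
\end{thm}

\begin{proof}
For (a), it is enough to find a prime $r$ not dividing $|\zn(L)|$ and $\beta\in\IRR(L|\lambda)$ with $\beta(1)_r>|X|_r^2$.

If $L=A_n$, then $X$ is a $2$-group, and one of the degrees $n-1$ and $n(n-3)/2$ has an odd prime divisor. If $L=2.A_n$, the spin characters labelled by $(n-1,1)$ and $(n-2,2)$ have degrees $n-2$ and $(n-1)(n-4)$, up to powers of $2$. Again one of them has an odd prime divisor.

Suppose that $L$ is a covering group of a sporadic group, the Tits group, or an exceptional covering group. Then $|X||\zn(L)|$ has no prime divisor greater than $3$. The character tables \cite{Atlas,CtLib} show that some member of $\cd(L|\lambda)$ has a prime divisor $r\ge5$, unless $L$ is $6.A_6$ or $6.A_7$. For $6.A_7$ the degrees $6$ and $36$ occur and $|X|\le2$, so (a) holds with $r=3$.

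For $6.A_6$ the degrees over $\lambda$ are $6,6,12,12$. The only nontrivial outer automorphism that fixes $\lambda$ is the one induced by $M_{10}$. If it fixed a character over $\lambda$, then the corresponding projective representation of $A_6$, whose class has order $6$, would extend to $M_{10}$. But the Schur multiplier of $M_{10}$ has order $3$. So (b) holds.

Next, let $L$ be $\SL_2(q)$ or $\operatorname{PSL}_2(q)$. Up to a factor $2$, both $q-1$ and $q+1$ belong to $\cd(L|\lambda)$. So we need an odd prime which divides $q^2-1$ and does not divide $f$. We take $3$ if $f=1$, we take $7$ if $q=8$, and otherwise we take a primitive prime divisor of $r^{2f}-1$.

For the remaining groups of Lie type, let $r$ be the defining characteristic. If $L$ is simple, the Steinberg character has degree $|L|_r>|\Out(L)|_r^2$. So assume that $L$ is a quotient of $\bG^F$, where $\bG$ has rank at least $2$, and that $\lambda\neq1$. A graph automorphism of order $r$ does not fix $\lambda$. When $r=2$ and $\bG^F$ is twisted, neither does the field automorphism of order $2$. Hence $|X|_r$ divides $f$, and $|X|_r=1$ in this twisted case.

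The subgroup $\SL_2$ attached to the highest root is $F$-stable and meets $\zn(\bG)$ trivially. By Lemma~\ref{lem:levi}, there is $\beta$ with $\beta(1)_r\ge q$. We have $q>|X|_r^2$ unless $q\in\{4,16\}$ and $\bG^F$ is $\SL_n(q)$ or $E_6(q)$. In these cases, if $\bG^F\ne\SL_3(q)$, we use a split Levi subgroup of type $A_2$ and obtain $\beta(1)_r\ge q^3>f^2$. Finally, $\SL_3(4)$ and $\SL_3(16)$ have a character of degree $q^2+q+1$ over $\lambda$, and we use the prime $7$.
\end{proof}

We now look for separated characters. The unipotent characters of a classical group are labelled by partitions or by symbols, and we regard a partition as a symbol with one row by means of a $\beta$-set. Below, \emph{core} means either $e$-core or $e$-cocore, for a fixed $e\ge1$.

\begin{lem}\label{lem:symbols}
Consider a finite group of classical type over an extension of $\mathbb F_q$, where $q=r^f$, and a unipotent character whose label has weight $w$. Then there are $m\ge w/12$ unipotent characters $\rho_1,\dots,\rho_m$, whose labels have the same core as the given one, such that $\nu_r(\rho_{j+1}(1))>\nu_r(\rho_j(1))+f$.
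\end{lem}

\begin{proof}
Start from the core, and add one $e$-hook or $e$-cohook, as appropriate, if $w$ is odd. After a shift we may assume that some row has two largest entries $x>y$. Put $u=\lfloor w/2\rfloor$. For $0\le j\le u/2$, let $\Lambda_j$ be obtained by replacing $x$ and $y$ with
\[x+2e(u-j)\quad\text{and}\quad y+2ej.\]
Adding a multiple of $2e$ to an entry changes neither the $e$-core nor the $e$-cocore. So $\Lambda_j$ has the required core and weight.

Let $a_j$ be the sum of $\min(v,v')$ over all pairs of entries of $\Lambda_j$. When $j$ increases by $1$, the term given by the two altered entries grows by $2e$. For any other entry $v$, the sum of its terms with these two does not decrease, because $\min(\cdot,v)$ is concave. Hence $a_{j+1}\ge a_j+2$.

Let the field have order $q^k$. By the degree formulas \cite[\S13.8]{Car}, the valuation $\nu_r$ of the degree of a character labelled by $\Lambda_j$ is $fka_j+\varepsilon_j$, plus a constant independent of $j$. Here $\varepsilon_j=0$ unless $r=2$ and there are two rows. In that case $\varepsilon_j$ is the number of entries common to both rows, minus $1$ if $\Lambda_j$ is degenerate. So any two of the $\varepsilon_j$ differ by at most $3$. Taking the indices $j$ divisible by $3$, we obtain increments of at least $6f-3>f$.
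\end{proof}

\begin{thm}\label{thm:sep}
There is an absolute constant $c\ge1$ with the following property. Let $L$ be a quasisimple group whose center is a $p'$-group, and let $b$ be a $p$-block of $L$ with defect group $Q$. Then $b$ contains separated characters $\delta_1,\dots,\delta_m$ with $\dl(Q)\le cm$.
\end{thm}

\begin{proof}
A single character is separated, so there is nothing to prove when $\dl(Q)$ is bounded. By Zassenhaus' bound on the derived length of a solvable linear group, this disposes of the groups of Lie type of rank at most $8$. It also disposes of any finite set of groups.

Let $L$ be $A_n$ or $2.A_n$ with $n\ge8$. Then $b$ is covered by a block $\tilde b$ of $S_n$ or of a double cover of $S_n$, of weight $w$ say. We may assume that $p^s\le w<p^{s+1}$ with $s\ge0$, and then $\dl(Q)\le s+1$. For a partition $\mu$ of $w$, consider a character in $\tilde b$ whose $p$-quotient, or $p$-bar quotient, has $\mu$ as one of its ordinary components and is otherwise empty. By the hook and bar formulas (see \cite{Ols}), its height is $\nu_p(\chi^\mu(1))$, where $\chi^\mu\in\IRR(S_w)$.

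Let $w=\sum a_ip^i$ be the $p$-adic expansion. By \cite{Mac}, we have $\nu_p(\chi^\mu(1))=\sum(b_i-a_i)/(p-1)$, where $b_i$ is the total size of the $p^i$ cores in row $i$ of the $p$-core tower of $\mu$. Every sequence with $\sum b_ip^i=w$ and $0\le b_i\le(p-1)p^i$ occurs, since partitions of size less than $p$ are $p$-cores. For $2\le j<s/2$, take
\[b_s=a_s-1,\qquad b_{s-j}=a_{s-j}+p^j,\qquad b_i=a_i\ \text{ otherwise}.\]
This gives height $(p^j-1)/(p-1)$, and consecutive values differ by at least $4$. Restriction to $L$ lowers $\nu_p$ of a degree by at most $1$, and $|\Out(L)|=2$. So $b$ contains at least $s/2-2$ separated characters, as required.

It remains to treat a quotient $L$ of $\bG^F$, where $\bG$ is classical of rank $l>8$. Here $\nu_r(|\Out(L)|)\le f$, so Lemma~\ref{lem:symbols} produces separated characters.

Suppose that $p=r$ and $Q\neq1$. Then $\dl(Q)\le2l$. By \cite{Hum}, $\IRR(b)$ consists of all characters over some central character $\lambda$, apart from the Steinberg character. Let $\bL$ be the standard Levi subgroup obtained by deleting the end nodes of the Dynkin diagram. The fundamental weights at these nodes separate the elements of $\zn(\bG)$, and they are trivial on $[\bL,\bL]$. So Lemma~\ref{lem:levi} applies and gives an element $s$. The group $\cn^\circ_{\bG^*}(s)$ has an $F$-stable simple factor of rank at least $l-3$. We apply Lemma~\ref{lem:symbols} to its trivial character, using $1$-cores, so that $w\ge l-4$. This gives at least $(l-4)/12-1$ separated characters in $b$.

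Finally, suppose that $p\ne r$. Let $\bG\le\tilde\bG$ be a regular embedding, and let $\tilde b$ be a block of $\tilde\bG^F$ covering the block of $\bG^F$ that dominates $b$. It is associated with a semisimple $p'$-element $s$, whose centralizer $\mathbf H$ in $\tilde\bG^*$ is connected and has classical factors. We use two known facts. To each $F$-simple factor of $\mathbf H$ one can attach a core, of weight $w_i$ say, so that:
\begin{enumerate}[(i)]
\item $\tilde b$ contains the Jordan correspondent of every unipotent character of $\mathbf H^F$ whose labels have these cores;
\item a defect group of $\tilde b$ is an extension of an abelian group by a subgroup of $\prod_iA_i\wr S_{w_i+1}$, with the $A_i$ cyclic.
\end{enumerate}
For odd $p$, these are contained in \cite{FS82,FS89,CE94,CE99}; see also \cite[Theorem 1.4]{En08}. For $p=2$, the group $\mathbf H$ is a Levi subgroup, and we take the $1$-cores of the trivial characters. In this case $\tilde b$ contains the whole series of $s$, and its defect groups are isomorphic to the Sylow $2$-subgroups of a Levi subgroup dual to $\mathbf H$, by \cite[Theorem 21.14]{CE04} and \cite{BDR}.

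Let $w$ be the largest $w_i$, or $0$ if $\mathbf H$ is a torus. Since $Q$ is a section of a defect group of $\tilde b$, we have $\dl(Q)\le w+3$. Apply Lemma~\ref{lem:symbols} to a factor of weight $w$, keeping the characters of the other factors fixed. Each of the resulting characters in $\tilde b$ has a constituent in the given block of $\bG^F$, whose degree has the same $r$-part. These constituents are trivial on $\zn(\bG^F)_p$, because $s$ is a $p'$-element. So they are at least $w/12$ separated characters in $b$.
\end{proof}

We can now finish the work begun in Section~\ref{sec:key}.

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Let $c$ be as in Theorem~\ref{thm:sep}. By Lemma~\ref{lem:abelian}, we may assume that $G$ has a component $L$. Let $M$, $\alpha$ and $\psi$ be as in Lemma~\ref{lem:base}. The group $X$ fixes the faithful character $\lambda_{\zn(L)}$. Each alternative in Theorem~\ref{thm:range} contradicts the conclusion of Lemma~\ref{lem:reduction}. Hence $\cd(G|\psi)\subsetneq\cd(G|\lambda)$.

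The block of $\alpha$ has a Sylow $p$-subgroup $Q$ of $L$ as a defect group, and all its characters lie over $\lambda$. By Theorem~\ref{thm:sep} and Corollary~\ref{cor:sep}, $\dl(Q)\le c\,|\cd(G|\lambda)|$. Since $P\cap M$ is a direct product of copies of $Q$, the theorem follows.
\end{proof}

\section{Proofs of Theorems~\ref{A}, \ref{B} and~\ref{C}}

Throughout, $c$ is the constant of Theorem~\ref{thm:sep}, which also serves in Theorem~\ref{thm:key}.

\begin{proof}[Proof of Theorem~\ref{B}]
Write $n=|\cd(G|\theta)|$ and $g(n)=(c+1)n(n+1)/2$. We prove that $\dl(P/N)\le g(n)$, by induction first on $n$ and then on $|G:N|$. By Lemma~\ref{lem:triple}, we may assume that $(G,N,\theta)$ is a $p'$-triple $(G,Z,\lambda)$. We now write $P$ for a Sylow $p$-subgroup of $G$.

Let $\chi\in\IRR(G|\lambda)$ have $p'$-degree, and let $\eta\in\IRR(\op_{p'}(G))$ lie under $\chi$. Then $\eta$ is admissible and $\cd(G|\eta)\subseteq\cd(G|\lambda)$. By induction, we may therefore assume that $\op_{p'}(G)=Z$.

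Let $R=\op_p(G)\cap\Phi(G)$. Since $\IRR(G|\lambda)$ is a union of $p$-blocks, Theorem~\ref{thm:taketa} gives $\dl(R)\le n$. Put $\bar G=G/R$, and note that $\op_p(\bar G)\cap\Phi(\bar G)=1$. Let $U/R=\op_{p'}(\bar G)$, and let $U_0$ be a complement to $R$ in $U$. The Frattini argument gives $G=R\,\nr_G(U_0)=\nr_G(U_0)$, so $U_0\le Z$. Hence $\op_{p'}(\bar G)=\bar Z$.

If $\bar P$ is normal in $\bar G$, then it is abelian and $\dl(P)\le n+1\le g(n)$. Otherwise Theorem~\ref{thm:key} provides $M\lhd\bar G$ and an admissible $\psi\in\IRR(M)$ with $\dl(\bar P\cap M)\le cn$ and $|\cd(\bar G|\psi)|\le n-1$. By induction, $\dl(\bar PM/M)\le g(n-1)$. Thus
\[\dl(P)\le n+cn+g(n-1)=g(n),\]
and we may take $C_1=c+1$.
\end{proof}

To pass to blocks, we use the usual reductions, keeping track of degrees.

\begin{lem}\label{lem:fong}
In proving Theorem~\ref{A}, we may assume the following for every $N\lhd G$, where $Z=\op_{p'}(\zn(G))$.
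\begin{enumerate}[(a)]
\item $B$ covers a unique block of $N$.
\item If this block is nilpotent, then $N\le\op_p(G)Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Among the blocks with defect groups isomorphic to $D$ and with $|\cd(B)|$ degrees, choose one with $|G:Z|$ minimal. The Fong--Reynolds correspondence \cite[Theorem 9.14]{BT} preserves defect groups and multiplies all degrees by the same index. This gives (a).

In (b) we may assume that $Z\le N$. By the K\"ulshammer--Puig theorem (\cite{KP}; see also \cite[Proposition 2.2]{EKKS}), $B$ is Morita equivalent to a block, with defect group isomorphic to $D$, of a central $p'$-extension of a group $H$. Here $H$ has a normal subgroup $Q\cong D\cap N$ with $H/Q\cong G/N$, and the equivalence is compatible with restriction to $N$ and to $Q$. Counting the composition factors of these restrictions modulo $p$, we see that corresponding degrees differ by a constant factor, namely the degree of the irreducible Brauer character of the nilpotent block. By minimality, $|G:Z|\le|H|$. Hence $N=(D\cap N)\times Z$.
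\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $n=|\cd(B)|$, and assume the conclusions of Lemma~\ref{lem:fong}. Then $\op_{p'}(G)=Z$, and the generalized Fitting subgroup of $G$ is $F^*=RZE$, where $R=\op_p(G)$ and $E$ is the product of the components. By Theorem~\ref{thm:taketa}, $\dl(R)\le n$.

Let $L$ be a component, with conjugates $L_i=L^{g_i}$ and normal closure $N$. The block of $N$ covered by $B$ is $G$-invariant, and has defect group $D\cap N$ by \cite[Theorem 9.26]{BT}. It is the product of the conjugates $b^{g_i}$ of a block $b$ of $L$. It is not nilpotent, so each $D\cap L_i$ is noncentral in $L_i$.

We claim that $\dl(D\cap N)\le cn+1$. Let $W=\op_p(\zn(N))$ and $\bar G=G/W$, and let $\bar B$ be a block of $\bar G$ contained in $B$. It covers the block of $\bar N$ which is the product of the $\bar b^{g_i}$, where $\bar b$ is the block of $\bar L$ contained in $b$ (see \cite[Theorem 9.10]{BT}). The group $(D\cap N)/W$ is a direct product of copies of a defect group $Q$ of $\bar b$. By Theorem~\ref{thm:sep}, $\bar b$ contains separated characters $\delta_1,\dots,\delta_m$ with $\dl(Q)\le cm$.

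Let $\gamma$ be an irreducible character in a block of $\cn_{\bar G}(\bar N)$ covered by $\bar B$. Since $\zn(\bar N)$ is a $p'$-group, the characters $\delta_j^{g_1}\cdots\delta_j^{g_t}\gamma$ all lie in one block of $\bar N\cn_{\bar G}(\bar N)$, and this block is covered by $\bar B$. So each of them lies under a character in $\bar B$, by \cite[Theorem 9.4]{BT}. Corollary~\ref{cor:sep} now gives $m\le n$, and the claim follows. As $D\cap F^*$ is a central product of $R$ and the groups $D\cap N$, we obtain
\[\dl(D\cap F^*)\le cn+1.\]

Let $M\lhd G$ consist of the elements that normalize every component and induce an inner automorphism on $R$. Since $\cn_G(F^*)\le F^*$, the group $M/F^*$ embeds in a direct product of outer automorphism groups of simple groups. These have derived length at most $3$, and therefore
\[\dl(D\cap M)\le cn+4.\]

An element of $\cn_G(D\cap M)$ centralizes $R$ and a noncentral subgroup of each component, so it lies in $M$. Let $b_M$ be the block of $M$ covered by $B$. We argue as in \cite[Lemma 5.3]{AGNS}. Every block of $G$ covering $b_M$ has a defect group containing $D\cap M$, and is therefore regular with respect to $M$. Hence it equals $(b_M)^G$, by \cite[Theorem 9.19 and Lemma 9.20]{BT}. So $B$ is the only block covering $b_M$. By \cite[Theorem 9.17]{BT}, $DM/M$ is a Sylow $p$-subgroup of $G/M$.

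Let $\chi\in\IRR(B)$ have height zero, and let $\psi\in\IRR(b_M)$ lie under $\chi$. Then
\[\chi(1)_p=|G:D|_p=|M:D\cap M|_p\le\psi(1)_p,\]
so $\psi$ is admissible. Also $\IRR(G|\psi)\subseteq\IRR(B)$. By Theorem~\ref{B}, $\dl(DM/M)\le(c+1)n^2$. We conclude that
\[\dl(D)\le(c+1)n^2+cn+4\le(2c+5)n^2.\qedhere\]
\end{proof}

Our last construction is a finite analogue of the free affine actions by which Auslander and Kuranishi \cite{AK} realized every finite group as the holonomy group of a flat manifold.

\begin{proof}[Proof of Theorem~\ref{C}]
Let $A$ be cyclic of order $|H|$, and let $G=A\wr H$ be the regular wreath product, with base group $V$. Let $Z\cong A$ be the diagonal subgroup of $V$, which is central in $G$, and let $\lambda\in\IRR(Z)$ be faithful. A character $\mu=(\mu_h)_{h\in H}$ of $V$ lies over $\lambda$ exactly when $\prod_h\mu_h=\lambda$ in $\IRR(A)$.

Suppose that such a $\mu$ is fixed by a subgroup of $H$ of order $k$. Then $\mu_h$ is constant on the cosets of this subgroup, so $\lambda$ is a $k$-th power in $\IRR(A)$. Since $\lambda$ generates $\IRR(A)$ and $k$ divides $|A|$, we must have $k=1$. Hence $\mu^G$ is irreducible for every $\mu\in\IRR(V|\lambda)$, and $\cd(G|\lambda)=\{|H|\}$.
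\end{proof}

\end{document}
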